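\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Esc}{\mathscr{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\Sf}{\mathbf{S}}
\newcommand{\Tf}{\mathbf{T}}
\newcommand{\Pf}{\mathbf{P}}
\newcommand{\If}{\mathbf{I}}
\newcommand{\Uf}{\mathbf{U}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ab}{\mathit{Ab}}
\newcommand{\Sets}{\mathit{Set}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\rel}[2]{\xrightarrow{(#1,\,#2)}}
\newcommand{\seq}[5]{#1\xrightarrow{#2}#3\xrightarrow{#4}#5}
\newcommand{\ext}[1]{\overset{#1}{\dashrightarrow}}

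\numberwithin{equation}{section}

\begin{document}

\title[External triangulation via additive relations]
{External triangulation of the homotopy category via additive relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakaoka and Palu proved that the homotopy category of an exact quasi-category is
extriangulated. We give a short proof, based on adding and subtracting morphisms
of exact sequences. It uses no embedding into a stable $\infty$-category and no
explicit filling of simplices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Barwick's \emph{exact quasi-categories} \cite{B} include both the nerves of exact
categories and Lurie's stable $\infty$-categories \cite{L2}. Among ordinary
categories, the corresponding role is played by the \emph{extriangulated
categories} of \cite{NP1}. Nakaoka and Palu showed in \cite{NP2} that the first
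notion enhances the second. The aim of this article is to give a short and
elementary proof of their theorem.

Let $\C$ be an essentially small exact quasi-category. Its exact sequences are
certain bicartesian squares
\begin{equation}\label{ExSeq}
\Sf=\ \vcenter{\xymatrix@=18pt{A\ar[r]^{x}\ar[d]&B\ar[d]^{y}\\ O\ar[r]&C}}
\end{equation}
with $O$ a zero object. A morphism $\Sf\to\Sf'$ of such squares induces morphisms
$a\colon A\to A'$ and $c\colon C\to C'$ in the homotopy category $h\C$, which we
call its \emph{ends}. We write
\[ \Sf\rel{a}{c}\Sf' \]
for the statement that \emph{there exists} a morphism with ends $(a,c)$, and we
write $\Sf\sim\Sf'$ if $\Sf\rel{1}{1}\Sf'$. This will turn out to be an
equivalence relation. Let $\E(C,A)$ be the set of classes $[\Sf]$ of exact
sequences from $A$ to $C$, and let $\sfr([\Sf])$ be the class of the sequence
$\seq{A}{x}{B}{y}{C}$ in $h\C$.

\begin{thm}[{\cite[Theorem~1.1]{NP2}}]\label{ThmMain}
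For any essentially small exact quasi-category $\C$, the following hold.
\begin{enumerate}
\item Push-outs, pull-backs and the Baer sum make $\E$ a biadditive functor, and
$(h\C,\E,\sfr)$ is an extriangulated category.
\item Each exact sequence \eqref{ExSeq} yields an extriangle
$\seq{A}{x}{B}{y}{C}\ext{[\Sf]}$, and all extriangles arise in this way.
\item Each exact functor $G\colon\C\to\D$ induces an exact functor
$hG\colon h\C\to h\D$ of extriangulated categories.
\end{enumerate}
\end{thm}

Two routes to this result are available. The original one \cite{NP2} builds the
necessary diagrams simplex by simplex, and reaches the group structure through a
study of split sequences, a comparison of products with coproducts, and a series
of identities for Baer sums. The other route embeds $\C$ as an extension-closed
subcategory of a stable $\infty$-category. This was achieved by Klemenc \cite{K}
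(see also \cite{SW}). The shortest proof of the embedding that we know is due to
Nielsen and Winges \cite[Section~2]{NW}; it relies on presheaves of connective
spectra, left exactness of sheafification, prestable $\infty$-categories and
Quillen's obscure axiom. To deduce Theorem~\ref{ThmMain}, one then invokes Lurie's
triangulation and \cite[Remark~2.18]{NP1}, and identifies the resulting extension
groups with $\E$. The embedding theorem says more than Theorem~\ref{ThmMain}, and
we do not reprove it.

Our starting point is that the homotopy category of exact sequences is additive.
For fixed $\Sf$ and $\Sf'$, the pairs $(a,c)$ with $\Sf\rel{a}{c}\Sf'$ therefore
form a subgroup of $\Hom(A,A')\oplus\Hom(C,C')$, that is, an \emph{additive
relation} in the sense of \cite[Chapter~II]{M}. We compute with these relations
instead of the cubes that witness them. The five lemma then comes from two
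subtractions (Proposition~\ref{PropFive}), and the group structure from the
universal property of a direct sum (Proposition~\ref{PropAdd}). No diagram lemma
for exact quasi-categories is quoted. The only higher-categorical input consists
of four general facts, none of which involves exactness or additivity.

Several ingredients come from earlier work. Extracting a bifunctor from the
category of exact sequences goes back to Yoneda's regular spans \cite{Y}. For
exact quasi-categories, B{\o}rve and Trygsland \cite[Section~3]{BT} express this
by a bifibration, using a diagram lemma from \cite{K}. Chen \cite{Ch} proves the
dg analogue of Theorem~\ref{ThmMain} by working in a homotopy category of
three-term complexes. Our Lemmas~\ref{LemTop} and~\ref{LemPO} and the criterion
\eqref{Key} correspond to \cite[Proposition~3.7, Lemmas~3.10 and~4.7]{NP2}.
Proving the five lemma by pulling one sequence back along the deflation of the
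other is a classical device, also used in \cite[Proposition~3.26]{NP2}. The
diagram for (ET4) is a simplex of Waldhausen's $S$-construction \cite{W}, used
much as in Lurie's proof of the octahedral axiom \cite[Theorem~1.1.2.14]{L2}.

Section~\ref{SecNotation} lists the general facts and recalls the definition of
an exact quasi-category. Section~\ref{SecSeq} establishes the rules for the
relations $\Sf\rel{a}{c}\Sf'$. Theorem~\ref{ThmMain} is proved in
Section~\ref{SecET}, which ends by checking that Lurie's triangulation is
recovered when $\C$ is stable.

\section{Notations and terminology}\label{SecNotation}

A morphism and its homotopy class are denoted by the same letter. Equations
between morphisms are equations in the homotopy category, and $\Hom$ refers to
$h\C$.

\subsection{Diagrams in quasi-categories}

We use the following standard facts and their duals.

\begin{itemize}
\item[(Q1)] A morphism in $\Fun(K,\C)$ is an equivalence if it is so at each
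vertex. Colimits that exist at each vertex exist in $\Fun(K,\C)$ and are computed
vertexwise. Given a diagram $X\colon K\to\C$ and equivalences $X(k)\to Y_k$ at
some vertices $k$, there is an equivalence $X\to X'$ having these components, and
identity components elsewhere. We call this \emph{transporting} $X$. See
\cite[Sections~3.5 and~3.6]{Ci} and \cite[Corollary~5.1.2.3]{L1}.

\item[(Q2)] If the first of two adjacent squares is a push-out, then the second
is a push-out if and only if their composite is \cite[Lemma~4.4.2.1]{L1}.
A push-out of an equivalence is an equivalence.

\item[(Q3)] Let $J_0\subseteq J$ be a full subposet. Restriction is a trivial
fibration from the quasi-category of $J$-diagrams that are left Kan extended from
$J_0$, to that of $J_0$-diagrams admitting a colimit over
$\{t\in J_0\mid t\le j\}$ for each $j\in J$ \cite[Proposition~4.3.2.15]{L1}.
A colimit over a poset may be computed on a subposet $P$, provided that each
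element has a least element of $P$ above it \cite[Theorem~4.1.3.1]{L1}.

\item[(Q4)] Regard a push-out square as a morphism $u\colon x\to x_1$ in
$\Fun(\Delta^1,\C)$, and let $a$ be its component on sources. If
$g\colon x\to x'$ has component $a'a$ on sources, then $g=g_1u$ for some
$g_1\colon x_1\to x'$ with component $a'$ on sources. This is a form of the
universal property of the push-out; see the dual of \cite[Lemma~6.1.1.1]{L1}.
\end{itemize}

\subsection{Exact quasi-categories}

\begin{dfn}[{\cite[Definition~3.1]{B}}]
Let $\C$ be a quasi-category with a zero object, finite products and finite
coproducts, such that $h\C$ is additive. Suppose given two classes of morphisms,
called \emph{ingressive} and \emph{egressive}, each containing the equivalences
and closed under homotopy and composition. Then $\C$ is \emph{exact} if the
following hold.
\begin{itemize}
\item[(Ex1)] Morphisms out of a zero object are ingressive, and morphisms into a
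zero object are egressive.
\item[(Ex2)] Ingressive morphisms admit push-outs along all morphisms and are
stable under them. The same holds for egressive morphisms and pull-backs.
\item[(Ex3)] A square is a push-out with ingressive top edge and egressive left
edge if and only if it is a pull-back with ingressive bottom edge and egressive
right edge.
\end{itemize}
A functor is \emph{exact} if it preserves zero objects, the two classes, and the
push-outs and pull-backs in (Ex2).
\end{dfn}

From now on, $\C$ is an essentially small exact quasi-category. An \emph{exact
sequence from $A$ to $C$} is a square \eqref{ExSeq}, with $O$ a zero object, which
is a push-out with $x$ ingressive. By (Ex1) and (Ex3), it is the same to ask that
it be a pull-back with $y$ egressive. We call $\seq{A}{x}{B}{y}{C}$ its
\emph{image} in $h\C$. Mapping spaces into a pull-back form a homotopy pull-back,
so $x$ is a weak kernel of $y$ in $h\C$.

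The opposite of $\C$ is exact, with the same exact sequences read backwards, so
each statement below has a dual. Unless otherwise specified, $\Sf$ is labelled as
in \eqref{ExSeq}, and $\Sf'$ carries the same labels with primes.

\section{Exact sequences and their ends}\label{SecSeq}

\subsection{Morphisms of exact sequences}

Let $\Esc\subseteq\Fun(\Delta^1\times\Delta^1,\C)$ be the full subcategory of
exact sequences. A morphism $\Sf\to\Sf'$ in $h\Esc$ has \emph{components}
$(a,b,c)$ in $h\C$, satisfying $bx=x'a$ and $cy=y'b$. Its \emph{ends} are
$(a,c)$.

\begin{lem}\label{LemAdd}
The category $h\Esc$ is additive. Its direct sums are formed vertexwise, and
evaluation at each vertex is an additive functor $h\Esc\to h\C$.
\end{lem}

\begin{proof}
By (Q1), the homotopy category of all squares in $\C$ has a zero object, finite
products and finite coproducts, formed vertexwise. Such a category is additive
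exactly when the canonical morphisms $X\amalg Y\to X\times Y$ and the shear
morphisms
$\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]\colon
X\oplus X\to X\oplus X$
are invertible. By (Q1) this can be checked at each vertex, where it holds.

The zero square is exact. A direct sum $\Sf\oplus\Sf'$ of exact sequences is a
push-out because colimits commute. Its top edge
$x\oplus x'=(x\oplus1)(1\oplus x')$ is a composite of push-outs of $x'$ and $x$,
hence is ingressive.
\end{proof}

We thus have three rules for the statements $\Sf\rel{a}{c}\Sf'$.
\begin{itemize}
\item[(R1)] $\Sf\rel{1}{1}\Sf$. If $\Sf\rel{a}{c}\Sf'\rel{a'}{c'}\Sf''$, then
$\Sf\rel{a'a}{c'c}\Sf''$.
\item[(R2)] If $\Sf\rel{a_k}{c_k}\Sf'$ for $k=1,2$, then
$\Sf\rel{a_1\pm a_2}{c_1\pm c_2}\Sf'$.
\item[(R3)] For a finite family $(\Sf_k)$, we have $\Tf\rel{a_k}{c_k}\Sf_k$ for
all $k$ if and only if $\Tf\rel{(a_k)_k}{(c_k)_k}\bigoplus_k\Sf_k$.
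\end{itemize}

\begin{lem}\label{LemTop}
Restriction to the top edge is a trivial fibration from $\Esc$ to the full
subcategory of $\Fun(\Delta^1,\C)$ spanned by the ingressive morphisms. In
particular, if $bx=x'a$ in $h\C$, then there is a morphism $\Sf\to\Sf'$ with
components $(a,b,c)$ for some $c$.
\end{lem}

\begin{proof}
An exact sequence is precisely a square obtained from an ingressive morphism by
a right Kan extension, which adds the zero object, followed by a left Kan
extension, which adds the push-out. The latter exists by (Ex2), so (Q3) applies
to both steps. For the last assertion, the equation $bx=x'a$ is witnessed by a
square in $\C$, that is, by a morphism $x\to x'$.
\end{proof}

\begin{lem}\label{LemPO}
For each $\Sf$ and each $a\colon A\to A_1$, there is an exact sequence $a_*\Sf$
from $A_1$ to $C$ such that, for all $\Sf'$, $a'\colon A_1\to A'$ and
$c\colon C\to C'$,
\[ \Sf\rel{a'a}{c}\Sf'\iff a_*\Sf\rel{a'}{c}\Sf'. \]
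In particular $\Sf\rel{a}{1}a_*\Sf$.
\end{lem}

\begin{proof}
The push-out of $x$ along $a$ is a morphism $x\to x_1$ with $x_1$ ingressive.
Lift it by Lemma~\ref{LemTop} to a morphism $u\colon\Sf\to\Sf_1$. The faces
$x\to x_1$ and $\Sf_1$ of the cube $u$ are push-outs, hence so is their
composite. This is also the composite of the push-out $\Sf$ with the face
$(O\to C)\to(O_1\to C_1)$, which is therefore a push-out by (Q2). As $O\to O_1$
is an equivalence, so is $C\to C_1$. After transporting $\Sf_1$ along its
inverse, we may assume that $C_1=C$ and that $u$ has ends $(a,1)$. Put
$a_*\Sf=\Sf_1$.

Composition with $u$ gives the implication $\Leftarrow$. Conversely, let
$g\colon\Sf\to\Sf'$ have ends $(a'a,c)$. By (Q4) and Lemma~\ref{LemTop}, we have
$g=g_1u$ for some $g_1\colon\Sf_1\to\Sf'$ with left end $a'$. Its right end is
$c$, since that of $u$ is $1$.
\end{proof}

Dually, for each $\Sf'$ and each $c\colon C_1\to C'$, there is an exact sequence
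$c^*\Sf'$ from $A'$ to $C_1$ such that $\Sf\rel{a}{cc'}\Sf'$ if and only if
$\Sf\rel{a}{c'}c^*\Sf'$. In particular $c^*\Sf'\rel{1}{c}\Sf'$.

\subsection{The equivalence relation}

The point of the next lemma is that its first condition does not involve $\Sf$,
and its second does not involve $\Sf'$.

\begin{lem}\label{LemZero}
Let $a\colon A\to A'$ and $c\colon C\to C'$.
\begin{enumerate}
\item $\Sf\rel{0}{c}\Sf'$ if and only if $c$ factors through $y'$ in $h\C$.
\item $\Sf\rel{a}{0}\Sf'$ if and only if $a$ factors through $x$ in $h\C$.
\end{enumerate}
\end{lem}

\begin{proof}
Applied to $A\to0$, Lemma~\ref{LemPO} gives an exact sequence $\Pf$, with image
$0\to B_0\xrightarrow{y_0}C$, such that $\Sf\rel{0}{c}\Sf'$ if and only if
$\Pf\rel{0}{c}\Sf'$. All morphisms out of $\Pf$ have left end $0$. Hence, by the
dual of Lemma~\ref{LemTop}, the latter holds if and only if $cy_0$ factors
through $y'$. Now $y_0$ is a push-out of a morphism between zero objects, so it
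is invertible. This proves (1), and (2) is dual.
\end{proof}

\begin{prop}\label{PropFive}
Every morphism $\Sf\to\Sf'$ with components $(1,b,1)$ is invertible in $h\Esc$.
\end{prop}

\begin{proof}
Put $\Tf=y'^*\Sf$, so that $\Tf\rel{1}{y'}\Sf$, and hence $\Tf\rel{1}{y'}\Sf'$.
By Lemma~\ref{LemZero}\,(1) we also have $\Tf\rel{0}{y'}\Sf'$. Subtracting gives
$\Tf\rel{1}{0}\Sf'$. By Lemma~\ref{LemZero}\,(2) we may change the target, so
$\Tf\rel{1}{0}\Sf$. Subtracting this from $\Tf\rel{1}{y'}\Sf$ gives
$\Tf\rel{0}{y'}\Sf$. By Lemma~\ref{LemZero}\,(1), there is $s\colon B'\to B$
with $ys=y'$.

Now $y'(1-bs)=y'-ys=0$. Since $x'$ is a weak kernel of $y'$, there is $t$ with
$1-bs=x't=bxt$. Thus $s+xt$ is a right inverse of $b$. Dually, $b$ has a left
inverse. The given morphism is then an equivalence at each vertex, and (Q1)
applies.
\end{proof}

\begin{cor}\label{CorEquiv}
The relation $\sim$ is an equivalence relation, and the validity of
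$\Sf\rel{a}{c}\Sf'$ depends only on the classes of $\Sf$ and $\Sf'$.
\end{cor}

\begin{proof}
Symmetry follows from Proposition~\ref{PropFive}, and the rest from (R1).
\end{proof}

Accordingly, we also write $\delta\rel{a}{c}\delta'$ for classes $\delta,\delta'$.

\section{The extriangulated structure}\label{SecET}

We recall the axioms from \cite[Definitions~2.7--2.12]{NP1}, in the case of
$h\C$. Two sequences $A\to B\to C$ and $A\to B'\to C$ in $h\C$ are
\emph{equivalent} if some isomorphism $B\to B'$ commutes with their morphisms.

\begin{dfn}
Let $\E$ be a functor on $(h\C)\op\times h\C$, and write $a_*=\E(1,a)$ and
$c^*=\E(c,1)$. Let $\sfr$ assign to each $\delta\in\E(C,A)$ an equivalence class
of sequences from $A$ to $C$. If $\seq{A}{x}{B}{y}{C}$ lies in $\sfr(\delta)$, we
call $(x,y,\delta)$ an \emph{extriangle}, and display it as
$\seq{A}{x}{B}{y}{C}\ext{\delta}$. The triple $(h\C,\E,\sfr)$ is
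\emph{extriangulated} if the following hold, together with the duals of (ET3)
and (ET4).
\begin{itemize}
\item[(ET1)] $\E$ is a biadditive functor to $\Ab$.
\item[(ET2)]
\begin{itemize}
\item[(i)] Given extriangles $(x,y,\delta)$, $(x',y',\delta')$ and morphisms
$a,c$ with $a_*\delta=c^*\delta'$, there is $b$ with $bx=x'a$ and $cy=y'b$.
\item[(ii)] $\sfr(0)$ is the class of the split sequence $A\to A\oplus C\to C$.
\item[(iii)] $\sfr(\delta_1\oplus\delta_2)=\sfr(\delta_1)\oplus\sfr(\delta_2)$,
where $\delta_1\oplus\delta_2\in\E(C_1\oplus C_2,A_1\oplus A_2)$ is the diagonal
matrix with entries $\delta_k\in\E(C_k,A_k)$.
\end{itemize}
\item[(ET3)] Given extriangles $(x,y,\delta)$, $(x',y',\delta')$ and morphisms
$a,b$ with $bx=x'a$, there is $c$ with $cy=y'b$ and $a_*\delta=c^*\delta'$.
\item[(ET4)] Given extriangles $\seq{A}{f}{B}{f'}{D}\ext{\delta}$ and
$\seq{B}{g}{C}{g'}{F}\ext{\delta'}$, there are extriangles
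\[ \seq{A}{gf}{C}{h'}{E}\ext{\delta''}\qquad\text{and}\qquad
\seq{D}{d}{E}{e}{F}\ext{f'_*\delta'} \]
such that $df'=h'g$, $eh'=g'$, $d^*\delta''=\delta$ and
$f_*\delta''=e^*\delta'$.
\end{itemize}
\end{dfn}

\subsection{The functor $\E$}

Let $\E(C,A)$ be the set of $\sim$-classes of exact sequences from $A$ to $C$.

\begin{prop}
The formulas $a_*[\Sf]=[a_*\Sf]$ and $c^*[\Sf]=[c^*\Sf]$ define a functor
$\E\colon(h\C)\op\times h\C\to\Sets$, and
\begin{equation}\label{Key}
a_*\delta=c^*\delta'\iff\delta\rel{a}{c}\delta'.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{LemPO}, $[a_*\Sf]$ is the unique class $\varepsilon$ with
$[\Sf]\rel{a}{1}\varepsilon$. So $a_*$ is well defined, and (R1) gives $1_*=1$
and $(a'a)_*=a'_*a_*$. The maps $c^*$ are treated dually. Lemma~\ref{LemPO} and
its dual give
\[ \delta\rel{a}{c}\delta'\iff a_*\delta\rel{1}{c}\delta'
\iff a_*\delta\rel{1}{1}c^*\delta', \]
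which is \eqref{Key}. Applying \eqref{Key} to the composite
$c^*\delta\rel{1}{c}\delta\rel{a}{1}a_*\delta$, we obtain
$a_*c^*\delta=c^*a_*\delta$.
\end{proof}

\subsection{Biadditivity}

Every object $A$ of an additive category is an abelian group object, with
addition $p_1+p_2\colon A\oplus A\to A$, and every morphism is a homomorphism.
Hence a functor $H\colon h\C\to\Sets$ preserving finite products lifts to an
additive functor to $\Ab$. Its addition is given by
\begin{equation}\label{Sum}
H(p_1)\varepsilon+H(p_2)\varepsilon=H(p_1+p_2)\varepsilon
\qquad(\varepsilon\in H(A\oplus A)).
\end{equation}
This formula shows that natural transformations between such functors consist
of group homomorphisms.

\begin{prop}\label{PropAdd}
Each $\E(C,-)$ preserves finite products. With the resulting group structures,
$\E$ is a biadditive functor to $\Ab$.
\end{prop}

\begin{proof}
Let $A=A_1\oplus\dots\oplus A_n$ with $n\ge0$ and projections $p_k$, and let
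$\Delta\colon C\to C^{\oplus n}$ be the diagonal. For $[\Sf_k]\in\E(C,A_k)$ and
$\varepsilon\in\E(C,A)$, we have by \eqref{Key} and (R3)
\begin{align*}
p_{k*}\varepsilon=[\Sf_k]\ \text{ for all }k
&\iff\varepsilon\rel{p_k}{1}[\Sf_k]\ \text{ for all }k\\
&\iff\varepsilon\rel{1}{\Delta}\big[\textstyle\bigoplus_k\Sf_k\big]
\iff\varepsilon=\Delta^*\big[\textstyle\bigoplus_k\Sf_k\big].
\end{align*}
Thus $\E(C,A)\to\prod_k\E(C,A_k)$ is bijective, and $\E(C,-)$ is an additive
functor to $\Ab$. By \eqref{Sum}, the addition is the Baer sum
$[\Sf_1]+[\Sf_2]=(p_1+p_2)_*\Delta^*[\Sf_1\oplus\Sf_2]$.

Each $c^*$ is a natural transformation, hence a homomorphism. Finally, let
$c_1,c_2\colon C'\to C$ and $\delta\in\E(C,A)$. Take
$\varepsilon\in\E(C',A\oplus A)$ with $p_{k*}\varepsilon=c_k^*\delta$, that is,
with $\varepsilon\rel{p_k}{c_k}\delta$ for $k=1,2$. Adding these relations by
(R2) and using \eqref{Key} and \eqref{Sum}, we get
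\[ (c_1+c_2)^*\delta=(p_1+p_2)_*\varepsilon=c_1^*\delta+c_2^*\delta. \qedhere \]
\end{proof}

\subsection{The external triangulation}

Define $\sfr([\Sf])$ to be the equivalence class of the image of $\Sf$ in $h\C$.
This is well defined by Proposition~\ref{PropFive}. Transporting $\Sf$ at its
middle term does not change $[\Sf]$, so every sequence in $\sfr(\delta)$ is the
image of an exact sequence of class $\delta$. This proves
Theorem~\ref{ThmMain}\,(2), and allows us to represent any given extriangle by an
exact sequence.

\begin{thm}\label{ThmET}
The triple $(h\C,\E,\sfr)$ is an extriangulated category.
\end{thm}

\begin{proof}
(ET1) is Proposition~\ref{PropAdd}.

(ET2). Condition (i) follows from \eqref{Key}. For (iii), the inclusion
$\Sf_k\to\Sf_1\oplus\Sf_2$ has the inclusions $(i_k,i_k)$ as its ends. Hence
\[ p_{l*}i_k^*[\Sf_1\oplus\Sf_2]=(p_li_k)_*[\Sf_k], \]
which is $[\Sf_k]$ if $l=k$ and $0$ otherwise. So
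$[\Sf_1\oplus\Sf_2]=[\Sf_1]\oplus[\Sf_2]$, and (iii) follows. For (ii), apply
(iii) to the exact sequences $A\xrightarrow{1}A\to0$ and
$0\to C\xrightarrow{1}C$, whose classes lie in the zero groups $\E(0,A)$ and
$\E(C,0)$.

(ET3) follows from Lemma~\ref{LemTop} and \eqref{Key}.

(ET4). Represent the given extriangles by exact sequences $\Sf$ and $\Sf'$, with
top edges $f$ and $g$. We construct a diagram $X$ of the form
\[
\xymatrix@R=16pt@C=24pt{
0\ar[r]&A\ar[r]^{f}\ar[d]&B\ar[r]^{g}\ar[d]^{f'}&C\ar[d]^{h'}\\
&0\ar[r]&D\ar[r]^{d}\ar[d]&E\ar[d]^{e}\\
&&0\ar[r]&F\ar[d]\\
&&&0
}
\]
on the poset $J=\{(i,j)\mid 0\le i\le j\le3\}$, where $i$ is the row and $j$ the
column. Start with the top row. Add zero objects on the diagonal by a right Kan
extension, and then take the left Kan extension to $J$. For $0<i<j$, the elements
below $(i,j)$ in the top row and the diagonal are the $(0,k)$ with $k\le j$ and
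the $(k,k)$ with $k\le i$. Each has a least element of
$\{(0,i),(0,j),(i,i)\}$ above it. By (Q3), $X_{ij}$ is thus the push-out of
$X_{ii}\leftarrow X_{0i}\to X_{0j}$, which exists because $f$, $g$ and $gf$ are
ingressive.

Applying (Q2) horizontally and then vertically, we see that every rectangle in
$X$ is a push-out. Hence all horizontal morphisms are ingressive. For $i<j<k$,
the rectangle on the rows $i,j$ and the columns $j,k$ is therefore an exact
sequence $\Sf_{ijk}$, with image $X_{ij}\to X_{ik}\to X_{jk}$.

By Lemma~\ref{LemTop}, there are equivalences $\Sf_{012}\to\Sf$ and
$\Sf_{023}\to\Sf'$ that are the identity on top edges. Transport $X$ along their
right ends $X_{12}\to D$ and $X_{23}\to F$. Then $\Sf_{012}$ and $\Sf_{023}$ have
the same classes and images as $\Sf$ and $\Sf'$, and $X$ is as displayed.

The vertices of $\Sf_{ijk}$ depend monotonically on $(i,j,k)$, so $X$ provides
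morphisms
\[ \Sf_{012}\rel{1}{d}\Sf_{013}\rel{f}{e}\Sf_{023}\rel{f'}{1}\Sf_{123}. \]
Put $\delta''=[\Sf_{013}]$. By \eqref{Key}, these three relations say that
\[ \delta=d^*\delta'',\qquad f_*\delta''=e^*\delta',\qquad
f'_*\delta'=[\Sf_{123}]. \]
The equations $df'=h'g$ and $eh'=g'$ are read off from $X$. This proves (ET4).

The construction of $\sfr$ and of the maps $a_*$ and $c^*$ is self-dual, so the
duals of (ET3) and (ET4) follow by passing to $\C\op$.
\end{proof}

An additive functor between extriangulated categories is \emph{exact} \cite{BS}
if it comes with a natural homomorphism $\Gamma$ between the extension groups
such that, together, they carry extriangles to extriangles. The next statement
completes the proof of Theorem~\ref{ThmMain}.

\begin{prop}
If $G\colon\C\to\D$ is an exact functor, then $hG$ is exact, with
$\Gamma[\Sf]=[G\Sf]$.
\end{prop}

\begin{proof}
A coproduct is a push-out of an ingressive morphism $0\to X$, so $hG$ is
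additive. The functor $G$ preserves exact sequences, and $\Sf\rel{a}{c}\Sf'$
implies $G\Sf\rel{Ga}{Gc}G\Sf'$. Hence $\Gamma$ is well defined, and it commutes
with $a_*$ and $c^*$ by \eqref{Key}. As a natural transformation
$\E_{\C}(C,-)\to\E_{\D}(GC,G-)$ between functors preserving finite products, it is
a homomorphism. The extriangle of $\Sf$ is sent to that of $G\Sf$.
\end{proof}

\subsection{Comparison with the triangulation in the stable case}

Let $\C$ be stable, with all morphisms both ingressive and egressive. The
suspension is defined by exact sequences $\Uf_A$ with image $A\to0\to\Sigma A$,
and it satisfies $\Uf_A\rel{a}{\Sigma a}\Uf_{A'}$ for $a\colon A\to A'$. By
\cite[Definition~1.1.2.11]{L2}, a triangle $(x,y,z)$ is distinguished if it comes
from two adjacent push-outs
\begin{equation}\label{Rect}
\vcenter{\xymatrix@R=16pt@C=24pt{
A\ar[r]^{x}\ar[d]&B\ar[r]\ar[d]^{y}&0\ar[d]\\
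0\ar[r]&C\ar[r]^-{z}&\Sigma A
}}
\end{equation}
whose composite is identified with $\Uf_A$.

\begin{prop}
The map $z\mapsto z^*[\Uf_A]$ is a natural isomorphism
$\Hom(C,\Sigma A)\to\E(C,A)$. A triangle $(x,y,z)$ is distinguished if and only
if $(x,y,z^*[\Uf_A])$ is an extriangle.
\end{prop}

\begin{proof}
The map is a homomorphism by Proposition~\ref{PropAdd}, and it is natural by
\eqref{Key}. If $z^*[\Uf_A]=0$, then $\Sf\rel{0}{z}\Uf_A$ for any $\Sf$ from $A$
to $C$, by \eqref{Key}. So $z$ factors through $0$ by Lemma~\ref{LemZero}, and the
map is injective.

A diagram \eqref{Rect} with left square $\Sf$ gives $\Sf\rel{1}{z}\Uf_A$, that is,
$[\Sf]=z^*[\Uf_A]$. Hence distinguished triangles give extriangles. Every $\Sf$
extends to such a diagram, by pushing out $y$ along $B\to0$, so the map is
surjective. Finally, represent an extriangle $(x,y,z^*[\Uf_A])$ by $\Sf$ and
extend $\Sf$ in this way. We obtain a distinguished triangle $(x,y,z')$ with
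$z'^*[\Uf_A]=z^*[\Uf_A]$, and $z'=z$ by injectivity.
\end{proof}

\end{document}
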